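# Optimal preparation of AGP for unitary coupled cluster theory on quantum computers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The antisymmetrized geminal power (AGP), or number-projected Bardeen–Cooper–Schrieffer state, is a useful reference for unitary coupled cluster theory when pairing correlations are strong. For $M$ orbital pairs, obtaining it by post-selection multiplies the number of measurements by $O(\sqrt M)$. We prove that every AGP can be prepared exactly and deterministically with $O(M)$ gates, in depth $O(\log M)$, without ancilla qubits or measurements. Both bounds are optimal. At finite filling they were previously known only for geminal coefficients of equal magnitude, that is, for Dicke states. The construction rests on an exact rewriting of the sum over gauge angles whose success probability does not decay with $M$. We also show that the $\sqrt M$ overhead of post-selection cannot be avoided at constant depth.

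## I. Introduction

Quantum algorithms for strongly correlated electrons depend on a good reference state. When the effective interaction is attractive, a single Slater determinant is often a poor choice, and the mean field breaks number symmetry to give a Bardeen–Cooper–Schrieffer (BCS) state. Restoring that symmetry yields the antisymmetrized geminal power (AGP) [1, 2]. A determinant takes one layer of gates to prepare, so one would like to know how much more the better reference must cost.

The first quantum algorithms restored particle number by gauge integration [3] or phase estimation [4]. Khamoshi, Chen, Evangelista and Scuseria [5] then developed unitary coupled cluster (uCC) theory on AGP for general Hamiltonians. They proposed preparing the BCS state and discarding outcomes with the wrong particle number. For $M$ orbital pairs, this takes $O(\sqrt M)$ runs per accepted sample.

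Later work removed the repetitions at the price of larger circuits. Khamoshi, Dutta and Scuseria [6] extended the Dicke-state circuit of Bärtschi and Eidenbenz [7] to prepare any AGP of $N$ pairs with $O(MN)$ gates. Projection can also be combined with amplitude amplification [8–10]. With the counter of Zi, Yuan and Nie [11], that route takes $O(M^{5/4}\log M)$ gates and depth $O(M^{1/4}\log M)$. Running many attempts in parallel, as Joshi and Vasconcelos [12] do for Dicke states, gives logarithmic depth but needs polynomially many ancillas.

More is known when all geminal coefficients are equal, so that AGP is a Dicke state [13–16]. The strongest result is due to Huang, Zi, He, Ye and Zheng [16], who prepare every Dicke state exactly with $O(M)$ gates, depth $O(\log M)$ and no ancillas. Their argument uses permutation symmetry: the symmetric subspace contains one state of each particle number, so projecting any symmetric trial state gives the target. This fails for unequal coefficients, which are the generic outcome of an AGP optimization.

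Here we obtain the same optimal bounds for arbitrary complex coefficients. To our knowledge, no earlier method for general AGP achieves $O(M)$ gates per sample at any depth.

Several ingredients are borrowed. We use linear combinations of unitaries [17], quantum rejection sampling [18], and the idea of erasing a label by inferring it from the state, as in Ref. [19]. We finish with exact amplitude amplification [20] from a constant overlap, as in Refs. [15, 16]. Freeing workspace by compressing small blocks is taken from Ref. [16]. The new ingredient is the identity in Eq. (10). It erases the gauge angle without any error in the final state, although the angle can only be estimated approximately, and it needs no permutation symmetry.

Sec. II states the main result and derives this identity. Sec. III turns it into a post-selection scheme with constant overhead and then into a deterministic circuit. Sec. IV gives the consequences for uCC, and Sec. V discusses limitations. The appendices contain the probability estimates, gate counts and lower bounds.

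## II. Theory

We use the paired encoding, in which qubit $p$ is $|1\rangle$ when the natural orbitals $p$ and $\bar p$ are both occupied. The normalized AGP of $N$ pairs is

$$
|\mathrm{AGP}\rangle=\frac1{\sqrt{S_N}}\sum_{\substack{x\in\{0,1\}^M\\ |x|=N}}\ \prod_{p:\,x_p=1}\eta_p\,|x\rangle, \tag{1}
$$

where $S_n$ is the elementary symmetric polynomial of degree $n$ in $|\eta_1|^2,\dots,|\eta_M|^2$. One layer of CNOTs from each $p$ to $\bar p$ converts Eq. (1) to the Jordan–Wigner encoding on $2M$ qubits [6].

As in Ref. [16], circuits consist of arbitrary one-qubit gates and CNOTs between any two qubits. Depth counts layers of gates on disjoint qubits. Any unitary on a bounded number of qubits has an exact circuit of bounded size without ancillas [21].

**Theorem 1.** *There is an absolute constant $C$ with the following property. For all $M\ge2$, all $N$ and all complex $\{\eta_p\}$ with $S_N>0$, some circuit on $M$ qubits, with at most $CM$ gates and depth at most $C\log M$, maps $|0\cdots0\rangle$ exactly to $|\mathrm{AGP}\rangle$.*

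*Conversely, suppose $0<N<M$ and no $\eta_p$ vanishes. Then every circuit that prepares $|\mathrm{AGP}\rangle$, with any number of ancillas, has at least $M-1$ CNOTs and depth at least $\frac12\log_2M$.*

The construction occupies this section and the next, and the converse is proved in Appendix C. Qubits with $\eta_p=0$ can be left idle, and the phases of the $\eta_p$ can be supplied by a final layer of one-qubit gates. The cases $N=0$ and $N=M$ are product states. We therefore assume that every $\eta_p>0$ and that $0<N<M$.

### A. Fixing the gauge

Let $|\mathrm{BCS}\rangle=\bigotimes_p(u_p|0\rangle+v_p|1\rangle)$, with $u_p,v_p>0$, $u_p^2+v_p^2=1$ and $v_p/u_p=c\,\eta_p$. Let $\mathcal P_N$ project onto $N$ pairs. For every $c>0$,

$$
\mathcal P_N|\mathrm{BCS}\rangle=\sqrt P\,|\mathrm{AGP}\rangle,\qquad P=c^{2N}S_N\prod_pu_p^2 . \tag{2}
$$

We choose $c=(S_{N-1}/S_{N+1})^{1/4}$, which makes $N$ the most likely pair number. Appendix A shows that

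$$
\frac1{\sqrt{1+12\sigma^2}}\le P\le\frac{\sqrt{\pi/8}}{\sigma},\qquad \sigma^2=\sum_pu_p^2v_p^2\le\frac M4, \tag{3}
$$

where $\sigma^2$ is the variance of the pair number. Plain post-selection thus costs $\Theta(1+\sigma)$ runs per sample. This is the factor we must remove.

### B. Blocks of orbitals

Fix a power of two $b$ and assume $M\ge2b^2$. Divide the qubits into $K=\lfloor M/b\rfloor\ge2b$ blocks, of sizes $b\le b_\alpha\le2b-1$. Blocks serve only to eliminate ancillas, so the reader may at first take $b=1$.

Let $\pi_\alpha(j)$ be the probability that block $\alpha$ of the BCS state holds $j$ pairs. We store $j$ in binary on $r=\log_2(2b)\le b$ qubits and define

$$
|\beta_\alpha\rangle=\sum_{j=0}^{b_\alpha}\sqrt{\pi_\alpha(j)}\,|j\rangle,\qquad |\beta\rangle=\bigotimes_{\alpha=1}^K|\beta_\alpha\rangle .
$$

We call these $rK$ qubits the *data register*. On it, $\hat n$ denotes the sum of the stored integers and $\mathcal P_N$ projects onto $\hat n=N$.

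The components of a block's BCS state with different $j$ are orthogonal. Hence there is a unitary $V_\alpha$ on the $b_\alpha$ qubits that maps $|j\rangle|0\cdots0\rangle$ to the normalized $j$-pair component, for every $j\le b_\alpha$. With $V=\bigotimes_\alpha V_\alpha$, Eq. (2) gives

$$
V|\Phi\rangle|0\cdots0\rangle=|\mathrm{AGP}\rangle,\qquad |\Phi\rangle=P^{-1/2}\,\mathcal P_N|\beta\rangle . \tag{4}
$$

For fixed $b$, the circuit $V$ has $O(M)$ gates and constant depth. It remains to prepare $|\Phi\rangle$.

### C. An observable that tracks the gauge angle

In block $\alpha$, choose $j$ to maximize $s_\alpha=2\sqrt{\pi_\alpha(j)\pi_\alpha(j+1)}$, so that $0<s_\alpha\le1$. For this $j$, set

$$
X_\alpha=|j+1\rangle\langle j|+|j\rangle\langle j+1|,\qquad Y_\alpha=i|j+1\rangle\langle j|-i|j\rangle\langle j+1| .
$$

Both operators have eigenvalues in $\{-1,0,1\}$. Their expectation values in $|\beta_\alpha\rangle$ are $s_\alpha$ and $0$, respectively. With $s=(\sum_\alpha s_\alpha^2)^{1/2}$, Appendix A shows that

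$$
\sigma\le2b^2s,\qquad\text{and}\qquad\sigma=s/2\ \text{ when } b=1 . \tag{5}
$$

We weight each block by the integer $w_\alpha=\lceil\sqrt K\,s_\alpha/s\rceil$ and define

$$
X=\sum_\alpha w_\alpha X_\alpha,\qquad Y=\sum_\alpha w_\alpha Y_\alpha,\qquad \mu=\langle\beta|X|\beta\rangle=\sum_\alpha w_\alpha s_\alpha .
$$

Write $W=(\sum_\alpha w_\alpha^2)^{1/2}$. Since $\sqrt K s_\alpha/s\le w_\alpha<\sqrt K s_\alpha/s+1$, the triangle and Cauchy–Schwarz inequalities give

$$
W\le2\sqrt K,\qquad\sum_\alpha w_\alpha\le2K,\qquad s\sqrt K\le\mu\le2K . \tag{6}
$$

In particular, the eigenvalues of $Y$ are integers in $[-2K,2K]$.

Conjugation by a gauge rotation multiplies $|j+1\rangle\langle j|$ by $e^{-i\phi}$, so

$$
e^{-i\phi\hat n}\,Y\,e^{i\phi\hat n}=Y\cos\phi+X\sin\phi . \tag{7}
$$

In the rotated state $e^{i\phi\hat n}|\beta\rangle$, the observable $Y$ therefore has mean $\mu\sin\phi$ and standard deviation at most $W$.

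### D. An exact identity for the projected state

Let $\Delta$ be the power of two with $2\sqrt K\le\Delta<4\sqrt K$. We use $L=\lfloor\mu/\Delta\rfloor+1$ gauge angles, chosen so that the means of $Y$ are spaced by $\Delta$:

$$
\phi_\ell=\arcsin(\ell\Delta/\mu),\qquad R_\ell=e^{i\phi_\ell(\hat n-N)},\qquad\ell=0,\dots,L-1 .
$$

By Eq. (6),

$$
s/4<L\le\sqrt K+1 . \tag{8}
$$

Because $\mathcal P_NR_\ell=\mathcal P_N$, the $N$-pair components of the states $R_\ell|\beta\rangle$ add in phase. The usual circuit for a linear combination produces their sum divided by $L$, which gains nothing over post-selection. We will produce the sum divided by $O(\sqrt L)$, using the value of $Y$ to erase the label $\ell$.

A sharp estimate of $\ell$ would cut off the tails of the distribution of $Y$ and distort the state. We instead use a soft window and cancel its effect in advance. Define

$$
f(z)=\frac1{1+iz/\Delta},\qquad|\chi_\ell\rangle=|\beta\rangle+\frac i\Delta\Big[Y\cos\phi_\ell+(X-\mu)\sin\phi_\ell\Big]|\beta\rangle . \tag{9}
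$$

Eq. (7) and $\ell\Delta=\mu\sin\phi_\ell$ imply

$$
\big[1+i(Y-\ell\Delta)/\Delta\big]R_\ell|\beta\rangle=R_\ell|\chi_\ell\rangle .
$$

Since $Y$ is Hermitian, the operator in brackets is invertible, with inverse $f(Y-\ell\Delta)$. Applying the inverse, summing over $\ell$ and projecting, we obtain

$$
\boxed{\ \mathcal P_N\sum_{\ell=0}^{L-1}f(Y-\ell\Delta)\,R_\ell|\chi_\ell\rangle=L\,\mathcal P_N|\beta\rangle .\ } \tag{10}
$$

Two properties of $f$ make this identity useful. Its reciprocal is linear, so $|\chi_\ell\rangle$ contains only single-block excitations of a product state and is easy to prepare. Also, $\sum_\ell|f(y-\ell\Delta)|^2$ is bounded uniformly in $y$ and $L$, so erasing $\ell$ costs only a constant factor in amplitude.

## III. Post-selection

### A. Procedure

We implement Eq. (10) by a circuit $A$ that acts on the data register and on work qubits, all initially $|0\rangle$. The *accepted branch* is the component in which every work qubit ends in $|0\rangle$.

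The work qubits include an $m$-bit *index register*. It holds integers in $[-2^{m-1},2^{m-1})$, where $m$ is least with $2^{m-1}>2\sqrt K+1$. Every other work qubit belongs to one step and is not touched afterwards. The accepted branch can therefore be computed step by step.

**Step 1: prepare the states $|\chi_\ell\rangle$.** Take two rails of $K$ qubits each, and let $\nu=(1+2W^2/\Delta^2)^{1/2}\le\sqrt3$. On the index register and the first qubit of each rail, prepare the unit vector

$$
\frac1{\nu\sqrt L}\sum_{\ell=0}^{L-1}|\ell\rangle\Big[|00\rangle+\frac{i\sqrt2\,W}\Delta\big(\cos\phi_\ell|10\rangle+\sin\phi_\ell|01\rangle\big)\Big]. \tag{11}
$$

On each rail, apply a unitary that fixes the all-zero state and spreads an excitation of the first qubit over all positions $\alpha$, with amplitudes $w_\alpha/W$. Then apply the following linear map $F_\alpha$ to the two rail qubits and the $r$ data qubits of each block:

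$$
\begin{aligned}
|00\rangle|0\rangle&\mapsto|00\rangle\,|\beta_\alpha\rangle,\\
|10\rangle|0\rangle&\mapsto|00\rangle\,Y_\alpha|\beta_\alpha\rangle/\sqrt2,\\
|01\rangle|0\rangle&\mapsto|00\rangle\,(X_\alpha-s_\alpha)|\beta_\alpha\rangle/\sqrt2 .
\end{aligned}
$$

All other basis states are mapped to zero.

The last two images are orthogonal to the first and have norm at most $1/\sqrt2$. An input with coefficients $(c_0,c_1,c_2)$ thus has an image of squared norm at most

$$
|c_0|^2+\tfrac12(|c_1|+|c_2|)^2\le|c_0|^2+|c_1|^2+|c_2|^2 .
$$

So $F_\alpha$ is a contraction, and it is the flag-zero block of a unitary with one extra flag qubit. Comparing with Eq. (9), the accepted branch is now

$$
\frac1{\nu\sqrt L}\sum_\ell|\ell\rangle|\chi_\ell\rangle .
$$

**Step 2: rotate the gauge.** Apply $R_\ell$ to the data register, controlled on the index $\ell$.

**Step 3: erase the index.** For each integer $d$ in the range of the index register, let

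$$
h_d=\max_{\rho\in\{0,\dots,\Delta-1\}}|f(d\Delta+\rho)|,\qquad\kappa^2=\sum_dh_d^2 .
$$

We have $h_d^2=1/(1+d^2)$ for $d\ge0$, and $h_d^2\le1/[1+(|d|-1)^2]$ for $d<0$. Hence

$$
\kappa^2\le2\sum_{k\ge0}\frac1{1+k^2}\le2\Big(1+\frac12+\frac\pi4\Big)<5 .
$$

By linearity, it suffices to describe the step on $|\ell\rangle|\psi\rangle$, where $|\psi\rangle$ is a joint eigenvector of the $Y_\alpha$ with $Y|\psi\rangle=y|\psi\rangle$.

1. Compute $y$ in binary. Because $\Delta$ is a power of two, its high and low bits are $\lfloor y/\Delta\rfloor$ and $\rho=y\bmod\Delta$.
2. Reversibly replace $\ell$ by $d=\lfloor y/\Delta\rfloor-\ell$. Eqs. (6) and (8) give $|d|\le2\sqrt K+1$, so there is no overflow, and $d\Delta+\rho=y-\ell\Delta$.
3. Using a flag qubit, multiply the accepted amplitude by $f(d\Delta+\rho)/h_d$, which has modulus at most one.
4. Uncompute $y$. This is exact, since the preceding two operations leave $y$ and $|\psi\rangle$ unchanged.
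5. Run in reverse a circuit that prepares $\kappa^{-1}\sum_dh_d|d\rangle$. The amplitude for $|d\rangle$ to return to zero is $h_d/\kappa$.

On the accepted branch, the net effect for every data state is

$$
|\ell\rangle|\psi\rangle\mapsto\kappa^{-1}|0\rangle\,f(Y-\ell\Delta)|\psi\rangle .
$$

**Success probability.** Let $\Pi=\mathcal P_N\otimes|0\rangle\langle0|_{\rm work}$. The three steps and Eq. (10) give

$$
\Pi A|0\rangle=\frac{L}{\nu\kappa\sqrt L}\,\mathcal P_N|\beta\rangle|0\rangle=a\,|\Phi\rangle|0\rangle,\qquad a^2=\frac{LP}{\nu^2\kappa^2}. \tag{12}
$$

Eqs. (5) and (8) imply $\sigma<8b^2L$. Using Eq. (3) and $L\ge1$,

$$
LP\ge\frac1{\sqrt{1+12\sigma^2/L^2}}\ge\frac1{\sqrt{1+768b^4}}\ge\frac1{28b^2}.
$$

For $b=1$ we have $\sigma<2L$, and the same estimate gives $LP\ge1/7$. Since $\nu^2\kappa^2<15$,

$$
a^2>\frac1{420b^2},\qquad\text{and}\qquad a^2>\frac1{105}\ \text{ when } b=1 . \tag{13}
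$$

These bounds do not depend on $M$, $N$ or $\{\eta_p\}$. Appendix B shows that, for fixed $b$, the circuit $A$ has $O(M)$ gates and depth $O(\log M)$. Taking $b=1$ already reduces the overhead of post-selection from $O(\sqrt M)$ to $O(1)$, using $O(M)$ ancillas.

### B. Removing the measurements and the ancillas

We use amplitude amplification in the following form [20]. If $\Pi A|0\rangle=\sin\theta\,|G\rangle$ for a unit vector $|G\rangle$, and

$$
Q=-A\,(1-2|0\rangle\langle0|)\,A^\dagger(1-2\Pi),
$$

then $\Pi Q^tA|0\rangle=\sin[(2t+1)\theta]\,|G\rangle$.

The amplitude $a$ is known from Eq. (12). Let $t$ be the least nonnegative integer such that $\theta=\pi/(4t+2)$ satisfies $\sin\theta\le a$. By Eq. (13), $t\le\lceil\pi/(4a)\rceil\le17b$.

Add to $A$ one work qubit, rotated so that its amplitude on $|0\rangle$ is $(\sin\theta)/a$. The accepted amplitude becomes exactly $\sin\theta$. Since $(2t+1)\theta=\pi/2$,

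$$
Q^tA|0\rangle=|\Phi\rangle|0\cdots0\rangle . \tag{14}
$$

Appendix B shows that, for fixed $b$, the two reflections in $Q$ also take $O(M)$ gates and depth $O(\log M)$. It further shows that the whole circuit in Eq. (14) occupies at most $C_0rK$ qubits, where $C_0$ is an absolute constant *independent of $b$*.

Now fix $b$ to be the smallest power of two with $C_0\log_2(2b)\le b$. Then

$$
C_0rK\le bK\le M,
$$

so the circuit fits inside the output register. Place the data of each block on $r$ of that block's own qubits, and place everything else on the remaining qubits. After Eq. (14), those remaining qubits are all $|0\rangle$, and applying $V$ gives $|\mathrm{AGP}\rangle$ by Eq. (4).

Since $b$ and $t$ are bounded by absolute constants, the total is $O(M)$ gates in depth $O(\log M)$. The excluded sizes $M<2b^2$ are bounded and are covered by generic synthesis [21]. This proves the upper bound in Theorem 1.

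The circuit is explicit. The numbers $S_{N-1}$, $S_N$ and $S_{N+1}$ take $O(MN)$ arithmetic operations by the usual recursion [6]. All gate parameters then follow from $O(M)$ arithmetic operations and evaluations of elementary functions.

### C. Depth versus number of measurements

The scheme of Ref. [5] has constant depth, and one might hope to improve its success probability at that depth. The next result, proved in Appendix C, rules this out in the worst case.

**Theorem 2.** *Let all $\eta_p$ be equal and let $1\le N\le M/2$. Let $|\psi\rangle$ be prepared from the all-zero state by a circuit of depth $D$, with any number of ancillas. Suppose an orthogonal projector maps $|\psi\rangle$ to $\sqrt q\,|\mathrm{AGP}\rangle|g\rangle$, where $|g\rangle$ is a normalized ancilla state. Then*

$$
q\le\frac{9\cdot2^D}{\sqrt N}. \tag{15}
$$

At half filling, constant depth therefore forces $\Omega(\sqrt M)$ runs per sample. A bounded number of runs requires $D\ge\frac12\log_2M-O(1)$, which Sec. III A attains up to a constant factor. Related bounds are known for exact Dicke-state preparation [14] and for fidelities at fixed depth with unbounded Toffoli gates [22].

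Table I collects the costs.

**Table I.** Worst-case cost of one exact sample in the paired encoding.

| Method | Coefficients | Runs | Gates per run | Depth | Ancillas |
|---|---|---|---|---|---|
| Post-selection on BCS [5] | any | $O(\sqrt M)$ | $O(M)$ | $O(1)$ | none |
| Recursive circuit [6] | any | 1 | $O(MN)$ | $O(M)$ | none |
| Amplitude amplification [8, 11] | any | 1 | $O(M^{5/4}\log M)$ | $O(M^{1/4}\log M)$ | $O(\log M)$ |
| Parallel attempts [12] | any | 1 | $\mathrm{poly}(M)$ | $O(\log M)$ | $\mathrm{poly}(M)$ |
| Huang *et al.* [16] | equal magnitude | 1 | $O(M)$ | $O(\log M)$ | none |
| **Theorem 1** | **any** | **1** | $O(M)$ | $O(\log M)$ | **none** |

Refs. [11, 12] state their results for Dicke states. We credit them with general coefficients because their methods need only a product state and a number test. The depth listed for Ref. [6] assumes the gate schedule of Ref. [7]. The depth listed for Ref. [12] assumes that its unbounded gates are expanded into trees.

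## IV. Application

Consider the *Ansatz* of Ref. [5], $\hat U|\mathrm{AGP}\rangle$, where $\hat U$ is a disentangled uCC operator followed by an orbital rotation. Let $\hat U$ have $G_U$ gates and depth $D_U$.

With post-selection at the final measurement, the correlator is also executed on every rejected run. By Eq. (3), one accepted sample costs $\Theta\big((1+\sigma)(G_U+M)\big)$ gates on average. In a superfluid regime, where a fixed fraction of the occupations $v_p^2$ stay away from 0 and 1, we have $\sigma=\Theta(\sqrt M)$.

With Theorem 1, every run gives a sample. The run uses only the $2M$ spin-orbital qubits and takes

$$
G_U+O(M)\ \text{gates},\qquad\text{depth}\ D_U+O(\log M).
$$

Whenever $G_U=\Omega(M)$ and $D_U=\Omega(\log M)$, a sample of AGP-based uCC therefore has the same asymptotic gate count, depth and width as the same correlator on a Hartree–Fock determinant. The standard Givens network for a general orbital rotation [23] already meets both conditions.

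These bounds are uniform in $\{\eta_p\}$. They hold for a fixed reference and at every iteration of a reference-optimized calculation, for either sign of the interaction in the Fermi–Hubbard model. Moreover, the reference has the correct particle number before $\hat U$ acts, so the correlator and the measurement circuits no longer have to conserve it.

## V. Discussions

We have determined the circuit complexity of AGP up to constant factors. For $0<N<M$ and any nonzero geminal coefficients, exact preparation takes $\Theta(M)$ gates and depth $\Theta(\log M)$, and one ancilla-free circuit attains both. Restoring number symmetry thus requires no extra measurements and only a constant factor more gates than preparing the BCS state.

The result is asymptotic, and we report no simulations. The constants have not been optimized. The guarantee $1/105$ in Eq. (13) overtakes the worst-case guarantee of Eq. (3) only for $M$ in the thousands, and the ancilla-free circuit has much larger constants. For small systems or noisy hardware, the methods of Refs. [5, 6] may well remain preferable. Our bounds also assume all-to-all connectivity.

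The derivation of Eq. (10) uses an order parameter that tracks the broken symmetry and whose fluctuations create only simple excitations. Whether a similar identity restores $S^2$ at constant overhead is a natural open question.

## Appendix A: Post-selection analysis

### 1. Proof of Eq. (3)

In the BCS state, the probability of $n$ pairs is $P(n)\propto c^{2n}S_n$. Newton's inequalities give $S_n^2\ge S_{n-1}S_{n+1}$, so the ratios $P(n+1)/P(n)$ are nonincreasing. With our choice of $c$,

$$
\frac{P(N\pm1)}{P(N)}=\frac{\sqrt{S_{N-1}S_{N+1}}}{S_N}\le1 .
$$

Hence $P=P(N)=\max_nP(n)$.

The lower bound now follows from a known smoothing argument (see Ref. [24]). Add to the pair number an independent variable uniform on $[-\frac12,\frac12]$. The sum has variance $\sigma^2+\frac1{12}$ and a density bounded by $P$. Among densities bounded by $P$, the variance is smallest for the uniform density on an interval of length $1/P$. Thus $\sigma^2+\frac1{12}\ge1/(12P^2)$, as required.

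For the upper bound, when $|\phi|\le\pi$ we have

$$
|u_p^2+v_p^2e^{i\phi}|^2=1-4u_p^2v_p^2\sin^2(\phi/2)\le e^{-4u_p^2v_p^2\phi^2/\pi^2}.
$$

Fourier inversion then gives

$$
P\le\frac1{2\pi}\int_{-\infty}^\infty e^{-2\sigma^2\phi^2/\pi^2}\,d\phi=\frac{\sqrt{\pi/8}}\sigma .
$$

### 2. Proof of Eq. (5)

Newton's inequalities also show that $\pi_\alpha$ is unimodal. Let $j_0$ be a mode and let $j_1$ be its most probable neighbor. Then $\pi_\alpha(j_0)\ge1/(b_\alpha+1)$, and $\pi_\alpha(j)\le\pi_\alpha(j_1)$ for all $j\ne j_0$. The variance of the block satisfies

$$
\sigma_\alpha^2\le\sum_{j\ne j_0}(j-j_0)^2\pi_\alpha(j)\le b_\alpha^3\,\pi_\alpha(j_1).
$$

Since $b_\alpha+1\le2b$,

$$
s_\alpha^2\ge4\pi_\alpha(j_0)\pi_\alpha(j_1)\ge\frac{4\sigma_\alpha^2}{b_\alpha^3(b_\alpha+1)}\ge\frac{\sigma_\alpha^2}{4b^4}.
$$

The blocks are independent, so $\sigma^2=\sum_\alpha\sigma_\alpha^2\le4b^4s^2$. When $b=1$, each block is one qubit and $s_p=2u_pv_p$, so $s=2\sigma$.

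## Appendix B: Implementation details

### 1. Elementary routines

Routines (a)–(d) are standard. Each takes $O(T)$ gates, $O(T)$ qubits and depth $O(\log T)$, with absolute constants. We make a classical circuit of bounded fan-in and fan-out reversible by assigning a fresh qubit to each gate. Its scratch qubits are cleared by running it backwards.

**(a) Copying, testing and counting.** Binary trees copy a bit $T$ times or test whether $T$ bits are all zero. To count the ones among $T$ bits, use a balanced tree of ripple-carry adders [25]. Level $i$ has $O(T/2^i)$ adders of length $i$, so the total size is $O(T)$. Output bit $k$ at level $i$ is ready at time $O(i+k)$, so the depth is $O(\log T)$.

**(b) Decoding.** Given a register with $T=2^k$ values, we can flip the $z$-th of $T$ target qubits, where $z$ is the stored value. Decode the two halves of $z$ recursively, copy the resulting lines, and take all pairwise ANDs. The size and depth obey

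$$
G(k)\le2G(\lceil k/2\rceil)+O(2^k),\qquad D(k)\le D(\lceil k/2\rceil)+O(k),
$$

which gives the stated bounds.

**(c) Diagonal operators.** To apply an arbitrary phase depending on $z$, decode $z$, apply one phase gate to each line, and undo the decoding. To multiply the accepted amplitude by $g(z)$ with $|g(z)|\le1$, write $g(z)=\frac12(e^{i\theta_0(z)}+e^{i\theta_1(z)})$. Apply a Hadamard gate to a flag, then the phase $e^{i\theta_{\rm flag}(z)}$, then another Hadamard gate.

**(d) Spreading an excitation.** A binary tree of $T-1$ two-qubit Givens rotations, followed by phase gates, maps $|10\cdots0\rangle$ to any prescribed one-excitation state. Each rotation divides the amplitude between two subtrees according to their target norms. The all-zero state is fixed.

**(e) Small states.** To prepare any state of a register with $T$ values, first use (d) to put its amplitudes on $T$ scratch lines. Each bit of the position of the excitation is a parity of these lines. Compute these parities into the register in parallel, and clear the lines with (b). This takes $O(T\log T)$ gates and qubits, and depth $O(\log T)$. We use it only for $T=O(\sqrt K)$.

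We also use in-place addition and subtraction of $k$-bit integers, which take $O(k)$ gates, qubits and depth [26].

### 2. Cost of the circuit

Recall that $2b\le K$, so every integer below has $O(\log K)$ bits. The index register has $O(\sqrt K)$ values. All implied constants in this subsection are absolute.

*Computing $\hat n$.* For each of the $r$ bit positions, count the ones in that position over all blocks using (a). Add the $r$ counts with the appropriate shifts. This takes $O(rK)$ gates and qubits, and depth $O(r\log K)$.

*Step 1.* Prepare Eq. (11) by (e) and spread the rails by (d). The unitaries containing the $F_\alpha$ act in parallel on disjoint sets of $r+3$ qubits. The step uses $O(K)$ work qubits.

*Step 2.* Compute $n=\sum_k2^kn_k$ and factor the required phase as

$$
e^{i\phi_\ell(n-N)}=e^{-iN\phi_\ell}\prod_ke^{i2^kn_k\phi_\ell}.
$$

Give each of the $O(\log K)$ factors its own copy of the index. Apply the factors in parallel by (c), with $T=O(\sqrt K)$, at a total cost of $O(\sqrt K\log K)=O(K)$. Then uncompute the copies and $n$.

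*Step 3.* A unitary on block $\alpha$ and two fresh qubits records the eigenvalue $y_\alpha=-1,0,1$ of $Y_\alpha$ as $00,10,11$, respectively. Replicate this record to obtain $w_\alpha$ copies. By Eq. (6), there are at most $4K$ bits in total. Counting them and subtracting the constant $\sum_\alpha w_\alpha$ gives $y$ in two's complement.

The map $\ell\mapsto d$ is a negation and an addition modulo $2^m$. The multiplier depends on $(d,\rho)$, which takes $2^m\Delta=O(K)$ values, so (c) applies. The last operation is the inverse of (e).

*Reflections.* For $1-2|0\rangle\langle0|$, test whether all qubits of $A$ are zero. For $1-2\Pi$, test whether $\hat n=N$ and all work qubits of $A$ are zero. In both cases, apply a sign and undo the test. These tests use $O(rK)$ scratch qubits that $A$ never touches. Those qubits are always returned to zero, so both reflections are correct on every state of the data and work qubits.

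*Totals.* The circuit $A$ and the two reflections together occupy $O(rK)$ qubits, and every round of amplification reuses the same ones. This defines $C_0$.

Apart from block unitaries, each round has $O(rK)$ gates and depth $O(r\log K)$. The block unitaries form a bounded number of parallel layers. Each acts on at most $r+3$ qubits and needs no ancillas [21], so its cost depends only on $b$ and does not affect $C_0$. For fixed $b$, each round therefore has $O(M)$ gates and depth $O(\log M)$.

## Appendix C: Lower bounds

Write $\tau_p^+=|1\rangle\langle0|_p$ and $\tau_p^-=(\tau_p^+)^\dagger$. We use the standard light-cone argument, as in Ref. [14].

In a circuit of depth $D$, the backward light cone of an output qubit contains at most $2^D$ inputs. Each input lies in at most $2^D$ such cones. Each cone therefore meets at most $4^D$ cones, including itself. Expectation values factorize for qubits whose cones are disjoint.

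### 1. The converse in Theorem 1

Number symmetry gives $\langle\tau_p^\pm\rangle=0$ in AGP. For $p\ne p'$, however,

$$
\langle\tau_p^+\tau_{p'}^-\rangle=\eta_p^*\eta_{p'}\,\frac{S_{N-1}^{(pp')}}{S_N}\ne0,
$$

where the superscript means that $p$ and $p'$ are omitted. The numerator is nonzero because $0\le N-1\le M-2$ and no coefficient vanishes.

All $M$ light cones must therefore meet pairwise, so $4^D\ge M$. Likewise, all $M$ output qubits must lie in one connected component of the graph whose edges are the CNOTs. This requires at least $M-1$ edges. ∎

### 2. Proof of Theorem 2

Let $|E_k\rangle$ be the normalized equal-coefficient AGP with $k$ pairs. Define

$$
|\psi_k\rangle=(\langle E_k|\otimes1)|\psi\rangle,\qquad\lambda_k=\|\psi_k\|,
$$

so that $\sum_k\lambda_k^2\le1$. If $q>0$, then $|\mathrm{AGP}\rangle|g\rangle$ lies in the range of the projector, and its overlap with $|\psi\rangle$ is $\sqrt q$. Hence $q\le\lambda_N^2$. We bound $\lambda_N$ by showing that $\lambda_k$ varies slowly with $k$.

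Let $J_\pm=\sum_p\tau_p^\pm$ and $\xi=\langle\psi|J_+|\psi\rangle$. Each squared norm below is a sum of covariances of one-qubit operators. At most $4^DM$ of these are nonzero, and each has modulus at most one. Therefore

$$
\|(J_+-\xi)\psi\|^2\le4^DM,\qquad\|(J_--\xi^*)\psi\|^2\le4^DM . \tag{C1}
$$

With $\omega_k=\sqrt{k(M-k+1)}$, we have $J_+|E_{k-1}\rangle=\omega_k|E_k\rangle$ and $J_-|E_k\rangle=\omega_k|E_{k-1}\rangle$. Project the two vectors in Eq. (C1) onto $|E_k\rangle$ and $|E_{k-1}\rangle$, respectively. The resulting norms are

$$
\epsilon_k=\|\omega_k\psi_{k-1}-\xi\psi_k\|,\qquad\epsilon_k'=\|\omega_k\psi_k-\xi^*\psi_{k-1}\| .
$$

By Bessel's inequality, both $\sum_k\epsilon_k^2$ and $\sum_k(\epsilon_k')^2$ are at most $4^DM$. The reverse triangle inequality gives

$$
\big|\omega_k\lambda_{k-1}-|\xi|\lambda_k\big|\le\epsilon_k,\qquad\big|\omega_k\lambda_k-|\xi|\lambda_{k-1}\big|\le\epsilon_k' .
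$$

Subtracting the two expressions inside the absolute values yields

$$
(\omega_k+|\xi|)\,|\lambda_k-\lambda_{k-1}|\le\epsilon_k+\epsilon_k' . \tag{C2}
$$

There are at least $N/2+1\ge\sqrt N$ integers in $[\lfloor N/2\rfloor,N]$. One of them, $k_0$, therefore has $\lambda_{k_0}^2\le1/\sqrt N$. For $k_0<k\le N$, we have $k>N/2$ and $M-k+1>M/2$, so $\omega_k\ge\sqrt{NM}/2$. By Eq. (C2) and the Cauchy–Schwarz inequality,

$$
\lambda_N^2-\lambda_{k_0}^2=\sum_{k=k_0+1}^N(\lambda_k-\lambda_{k-1})(\lambda_k+\lambda_{k-1})\le\frac{2\cdot2^D\sqrt M}{\sqrt{NM}/2}\cdot2=\frac{8\cdot2^D}{\sqrt N}.
$$

Thus $q\le\lambda_N^2\le9\cdot2^D/\sqrt N$. ∎
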